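\documentclass[aps,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Radiative Majorana Neutrino Masses with Large Mixing from a Single Seed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a renormalizable model in which the Majorana mass of one
right-handed neutral lepton seeds all six lepton masses. The $\tau$, $\mu$ and
$e$ masses arise at one, two and three loops, with Yukawa couplings of order
one. The neutrino mass matrix arises at one loop and has rank three. It
reproduces all measured mixing angles and splittings, which the single-seed
model of Hou and Wong cannot do, while charged lepton flavor violation is
negligible. We prove that this matrix obeys a sharp two-sided inequality that
contains no heavy mass or coupling. The model predicts normal ordering and no
leptonic $CP$ violation. At leading order, for $\delta=\pi$ and present central
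values, the lightest neutrino mass must lie between $3.25$ and $10.5$ meV. The
price is a tuned scalar spectrum that spans two decades in mass.
\end{abstract}

\maketitle

Small fermion masses may be small because they are loop effects, with each
lighter family needing one more loop \cite{bkm}. Wong and Hou \cite{z8} built a
$Z_8$ model of this kind for the charged leptons, with all Yukawa couplings of
order one. Hou and Wong \cite{hw} then showed that the Majorana mass of its only
right-handed neutral lepton makes all three light neutrinos massive. However, a
remnant $Z_2$ keeps $\nu_\mu$ from mixing with $\nu_e$ and $\nu_\tau$, and the
$\nu_e$--$\nu_\tau$ angle is only $10^{-5}$--$10^{-4}$. Their model is therefore
excluded by oscillation data \cite{nufit,valencia}.

Later work has developed both halves of the idea. The $\nu_\tau$ diagram of
ref.~\cite{hw} is of the type now called scotogenic \cite{scoto}. One singlet
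fermion with two inert doublets gives two neutrino masses \cite{hehn}. With
three doublets any mass matrix can be fitted \cite{erv}, so none is predicted,
and couplings of order one generally require cancellations in charged lepton
flavor violation. In supersymmetry without $R$ parity, nondegenerate sneutrinos
are known to raise the rank of a loop-induced matrix \cite{gr}. For the charged
fermions, realistic sequential-loop models \cite{cks} place $\tau$ and $\mu$
together at one loop and $e$ at two loops, and the minimal one-loop models for
$b$, $c$ and $\tau$ have recently been classified \cite{sv}.

In this letter we keep the single seed, the couplings of order one, and one loop
per charged lepton family, and we obtain the observed mixing. We also determine
which neutrino mass matrices the model can produce, for arbitrary heavy masses.
The answer, eq.~(\ref{main}), is our main result. To our knowledge neither this
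inequality nor a model with all these properties has been given before.

We begin with the field content. In two-component notation the standard leptons
are $\ell_\alpha$ and $e^c_\alpha$, with $\alpha=e,\mu,\tau$, and the Higgs
doublet has $\langle H^0\rangle=v/\sqrt2$. The only new fermion is a singlet
$N$, so no fourth generation is needed. The new scalars are three doublets
$\eta_\alpha$ with the hypercharge of $H$, five singlets
$\chi_e,\chi_\mu,\chi_\tau,\chi'_\mu,\chi'_\tau$ of charge $-1$, and a real
singlet $s$. All new fields are odd under a $Z_2$.

On terms of dimension four we impose the three lepton numbers, with $L_\alpha=1$
for $\ell_\alpha,\chi_\alpha,\chi'_\alpha$ and $L_\alpha=-1$ for
$e^c_\alpha,\eta_\alpha$. We also impose three chiral symmetries,
\begin{equation}
Q_\tau:\ (\chi_\tau;\,e^c_\tau),\qquad
Q_\mu:\ (\chi'_\tau,\chi_\mu;\,e^c_\mu),\qquad
Q_e:\ (\chi'_\mu,\chi_e;\,e^c_e),
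\end{equation}
under which the listed scalars have charge $+1$ and the listed fermion has charge
$-1$. These forbid the standard lepton Yukawa couplings and leave
\begin{equation}
-{\cal L}_{\rm Y}=\sum_\alpha\left[f_\alpha(\ell_\alpha\!\cdot\eta_\alpha)N
 +g_\alpha e^c_\alpha\chi_\alpha N\right]+\tfrac12 MNN+{\rm H.c.},
\label{yuk}
\end{equation}
where the dot is the antisymmetric $SU(2)$ product. The potential is
\begin{align}
V=V_0+\Big[&\lambda_1(\eta_\tau^\dagger\eta_\mu)\chi_\tau'^*\chi_\mu
 +\lambda_2(\eta_\mu^\dagger\eta_e)\chi_\mu'^*\chi_e
 +A(\eta_\tau\!\cdot H)\chi_\tau \nonumber\\
 &+b_\tau\chi_\tau^*\chi'_\tau+b_\mu\chi_\mu^*\chi'_\mu
 +\sum_\alpha\kappa_\alpha\,s\,H^\dagger\eta_\alpha+{\rm H.c.}\Big].
\label{pot}
\end{align}
Here $V_0$ contains the masses and quartic terms that are invariant under
rephasing of every complex field. The couplings $\lambda_{1,2}$ respect all the
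symmetries. The chiral symmetries are softly broken by $A$ and $b_{\tau,\mu}$.
The lepton numbers are softly broken by the small couplings $\kappa_\alpha$, a
flavored version of the coupling used in ref.~\cite{farzan}.

Let $x_\alpha$ be the squared mass of $\eta_\alpha$. Since $A$ and
$\kappa_\alpha$ have dimension one and $b_\alpha$ has dimension two, the only
further counterterm is $\eta_\alpha^\dagger\eta_\beta$, with a coefficient of
order $\kappa_\alpha\kappa_\beta$. We take its finite part to be of the same
order. It then changes our results by a relative amount $\kappa^2/x$, about
$10^{-7}$ in the example below, and we drop it.

No phase in eqs.~(\ref{yuk}) and (\ref{pot}) is physical. Rephasing in turn $N$,
$\eta_\alpha$, $\ell_\alpha$, $\chi_\tau$, $\chi'_\tau$, $\chi_\mu$,
$\chi'_\mu$, $\chi_e$ and $e^c_\alpha$ makes $M$, $\kappa_\alpha$, $f_\alpha$,
$A$, $b_\tau$, $\lambda_1$, $b_\mu$, $\lambda_2$ and $g_\alpha$ positive.
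Leptonic $CP$ invariance, which was assumed in ref.~\cite{hw}, is thus automatic.

The charged lepton Yukawa couplings $y_\alpha$ are diagonal for
$\kappa_\alpha=0$. Each vanishes to all orders if $f_\alpha$, $g_\alpha$ or $A$
is switched off, because the phase of $\ell_\alpha$, the phase of $e^c_\alpha$,
or $Q_e+Q_\mu+Q_\tau$ then becomes a symmetry. If $\lambda_1=0$, one can rotate
$\chi_\mu,\chi'_\mu,\chi_e$ against $e^c_\mu,e^c_e$, so $y_\mu=y_e=0$. If
$\lambda_2=0$, one can rotate $\chi_e$ against $e^c_e$, so $y_e=0$. A three-point
diagram with $V_3$ cubic and $V_4$ quartic vertices has $(V_3-1)/2+V_4$ loops.
Hence $y_\tau$, $y_\mu$ and $y_e$ need at least one, two and three loops, and at
those orders the vertices are fixed.

The $\tau$ diagram is the familiar triangle \cite{triangle} of $N$, $\eta_\tau$
and $\chi_\tau$, with $H$ attached at the $A$ vertex. For the muon, the
$\eta_\tau$ and $\chi_\tau$ lines leave the $A$ vertex, $b_\tau$ turns
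$\chi_\tau$ into $\chi'_\tau$, and the two lines rejoin at $\lambda_1$. This
finite bubble induces a vertex $A_\mu(\eta_\mu\!\cdot H)\chi_\mu$, which enters
the muon triangle. A second bubble induces $A_e$ from $A_\mu$. Only the Higgs
momentum flows through the bubbles, so the multiloop integrals factorize.

With $t$ the squared Euclidean momentum, each loop has measure $t\,dt/16\pi^2$.
Define
\begin{equation}
I(a,b,c)=\int_0^\infty\frac{t\,dt}{(t+a)(t+b)(t+c)}
=\frac{a\ln a}{(a-b)(a-c)}+{\rm cyclic}.
\end{equation}
Let $z_{\alpha1},z_{\alpha2}$ be the squared masses and $\phi_\alpha$ the mixing
angle of the pair $(\chi_\alpha,\chi'_\alpha)$, with $\phi_e=0$. Neglecting $v$
against the heavy masses, we find, up to unphysical signs,
\begin{equation}
y_\tau=\frac{f_\tau g_\tau}{16\pi^2}AMJ_\tau,\qquad
y_\mu=\frac{f_\mu g_\mu\lambda_1B_\tau}{(16\pi^2)^2}AMJ_\mu,\qquad
y_e=\frac{f_eg_e\lambda_1\lambda_2B_\tau B_\mu}{(16\pi^2)^3}AMJ_e,
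\label{charged}
\end{equation}
where
\begin{equation}
J_\alpha=\cos^2\!\phi_\alpha\,I(M^2,x_\alpha,z_{\alpha1})
 +\sin^2\!\phi_\alpha\,I(M^2,x_\alpha,z_{\alpha2}),\qquad
B_\alpha=b_\alpha I(x_\alpha,z_{\alpha1},z_{\alpha2}).
\end{equation}

The neutrinos obtain mass at one loop. A $\nu_\alpha$ turns into $N$ and
$\eta^0_\alpha$. The scalar passes through $s$ into $\eta_\beta^{0*}$, while the
fermion line takes one insertion of $M$. Write
$\eta^0=(\eta_R+i\eta_I)/\sqrt2$. The two components contribute with weights
$\pm\frac12$, as in ref.~\cite{hw}, and only $\eta_{R\alpha}$ mixes with $s$,
through the term $\kappa_\alpha v\,s\,\eta_{R\alpha}$. To lowest order in
$\kappa$, their propagators differ by
$\kappa_\alpha\kappa_\beta v^2/[(t+x_\alpha)(t+m_s^2)(t+x_\beta)]$. Up to an
overall sign this gives
\begin{equation}
m_{\alpha\beta}=\frac{v^2M}{32\pi^2}\,
 f_\alpha\kappa_\alpha\,f_\beta\kappa_\beta\,K(x_\alpha,x_\beta),
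\label{mnu}
\end{equation}
with
\begin{equation}
K(x,y)=\int_0^\infty\frac{\rho(t)\,dt}{(t+x)(t+y)}=\frac{F(y)-F(x)}{y-x},
\qquad \rho(t)=\frac{t}{(t+M^2)(t+m_s^2)},
\label{kernel}
\end{equation}
and $F(x)=-I(M^2,m_s^2,x)$.

Thus $m$ has positive entries and is a Gram matrix of functions proportional to
$1/(t+x_\alpha)$. If two $x_\alpha$ were equal, $m$ would have a null vector with
a vanishing flavor component, contrary to observation. For distinct $x_\alpha$
the functions are independent and $m$ is positive definite. All three neutrinos
are then massive, their $CP$ parities are equal, and the Dirac phase $\delta$ is
$0$ or $\pi$.

The products $f_\alpha\kappa_\alpha$ set the diagonal entries at will. Any
further prediction must concern the ratios
\begin{equation}
C_{\alpha\beta}=\frac{m_{\alpha\beta}}{\sqrt{m_{\alpha\alpha}m_{\beta\beta}}}
\equiv h(u_{\alpha\beta}),\qquad h(u)=\frac{u}{\sinh u},
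\end{equation}
which lie in $(0,1)$ and so define numbers $u_{\alpha\beta}>0$. Label the flavors
so that $x_\alpha<x_\beta<x_\gamma$. We find that, for all values of the five
masses in the loop,
\begin{equation}
h(u_{\alpha\beta}+u_{\beta\gamma})\ \le\ C_{\alpha\gamma}\ <\
C_{\alpha\beta}\,C_{\beta\gamma}.
\label{main}
\end{equation}
Conversely, any three numbers in $(0,1)$ that satisfy both inequalities strictly
are produced by some choice of masses. Neither bound can therefore be improved.

To prove eq.~(\ref{main}), we first write
$C(x,y)=K(x,y)/\sqrt{K(x,x)K(y,y)}$ as a ratio of solutions of two linear
differential equations. The functions $F'^{-1/2}$ and $FF'^{-1/2}$ both solve
$\psi''+q\psi=0$, where
\begin{equation}
q=\frac{F'''}{2F'}-\frac34\Big(\frac{F''}{F'}\Big)^2
\end{equation}
is half the Schwarzian derivative of $F$. Put $\xi=1/(t+x)$, and average with the
normalized weight proportional to $\rho\,\xi^2dt=\rho\,|d\xi|$. Let $\bar\xi$ be
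the mean of $\xi$ and $c_n$ its central moments. Since
$F^{(n)}=(-1)^{n+1}n!\int\rho\,\xi^{n+1}dt$, we have $q=3c_2>0$.

For $x<y$ we can then write $C=G/S$, with
\begin{equation}
G=[q(x)q(y)]^{1/4}\,\frac{F(y)-F(x)}{\sqrt{F'(x)F'(y)}},\qquad
S=[q(x)q(y)]^{1/4}\,(y-x).
\end{equation}
Hold either endpoint fixed, move the other away from it, and use
$r=\int_x^y\sqrt q$ as the variable. With dots for $d/dr$, this Liouville
transformation gives
\begin{equation}
\ddot S=WS,\qquad \ddot G=(W-1)G,\qquad
W=\frac{q''}{4q^2}-\frac{5q'^2}{16q^3}.
\label{hill}
\end{equation}
Here $W$ is evaluated at the moving endpoint, and at $r=0$ one has $S=G=0$ and
$\dot S=\dot G=1$.

To evaluate $W$, note that
$d\langle\varphi(\xi)\rangle/dx=-\langle\xi^2\,d\varphi/d\xi\rangle
-2\langle(\xi-\bar\xi)\varphi\rangle$ for any fixed function $\varphi$. This
yields
\begin{equation}
\bar\xi'=-3c_2-\bar\xi^2,\qquad c_2'=-4c_3-4\bar\xi c_2,\qquad
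c_3'=-5c_4-6\bar\xi c_3+9c_2^2,
\end{equation}
and hence $c_2''=20c_4+40\bar\xi c_3+20\bar\xi^2c_2-24c_2^2$. The mean cancels in
$W$, leaving
\begin{equation}
W=\frac53\,k-2,\qquad k=\frac{c_4}{c_2^2}-\frac{c_3^2}{c_2^3}.
\label{W}
\end{equation}
The number $k$ is the kurtosis of $\xi$ minus its squared skewness.

The second step is to show that $k\ge9/5$, so that $W\ge1$. The known bound for
unimodal densities, $k\ge189/125$ \cite{kve}, is too weak. We use instead the
fact that the density $w(\xi)\propto\rho$ has a convex reciprocal. Indeed,
\begin{equation}
1/\rho=t+M^2+m_s^2+M^2m_s^2/t,
\end{equation}
and both $t=1/\xi-x$ and $1/t=\xi/(1-x\xi)$ are convex on the support
$0<\xi<1/x$.

We compare $w$ with densities whose reciprocal is linear, by the classical method
of counting sign changes \cite{ks}. Consider the density proportional to
$1/\zeta$ on $|\zeta-\coth\omega|\le1$, with $\omega>0$. Its skewness is
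continuous in $\omega$. It tends to zero as $\omega\to0$ and grows like
$\sqrt\omega$ as $\omega\to\infty$. Allowing shifts, rescalings, reflections and
the uniform limit, we can therefore choose a density $w_0$ of this type with the
same first three moments as $w$.

Let $[\xi_1,\xi_4]$ be the support of $w_0$. On it $1/w-1/w_0$ is convex, where
we set $1/w=+\infty$ if $w=0$. The part of this support on which $w\ge w_0$ is
therefore an interval, with ends $\xi_2\le\xi_3$ (take $\xi_2=\xi_3$ if it is
empty). Outside the support, $w\ge w_0=0$. Hence
\begin{equation}
0\le\int(w-w_0)\prod_{i=1}^4(\xi-\xi_i)\,d\xi=\int(w-w_0)\,\xi^4\,d\xi ,
\end{equation}
and it suffices to prove $k\ge9/5$ for $w_0$.

The uniform density has $k=9/5$. In the other cases, the moments of order zero to
four of $d\zeta/2\zeta$ are $\omega$, $1$, $c$, $c^2+\frac13$ and $c^3+c$, with
$c=\coth\omega$. In terms of $L(\omega)=\coth\omega-1/\omega$, their Hankel
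determinants are
\begin{equation}
\Delta_1=\omega,\qquad \Delta_2=\omega L,\qquad
\Delta_3=\tfrac19(3\omega L^2+3L-\omega).
\end{equation}
Since $k-1=\Delta_1^3\Delta_3/\Delta_2^3$, we obtain
\begin{equation}
9(k-1)=3R-\frac{R^2}{T},\qquad R=\frac{\omega}{L},\qquad T=\frac{\omega^2}{R-3}.
\end{equation}
Lambert's continued fraction $L=\omega/(3+\omega^2/(5+\omega^2/(7+\cdots)))$
shows that $R>3$ and $T>5$. If $R\le12$, then
\begin{equation}
9(k-1)>3R-\frac{R^2}{5}=\frac{36}{5}+\frac{(R-3)(12-R)}{5}\ge\frac{36}{5}.
\end{equation}
If $R>12$, then $\omega^2=T(R-3)>45$, so $L>1-1/\omega>5/6$ and
$T>\omega^2/R=L^2R>2R/3$. This gives $9(k-1)>3R/2>18$. In all cases $k\ge9/5$.

The third step turns $W\ge1$ into a statement about finite mass splittings. By
eq.~(\ref{hill}), $S$, $G$ and $\dot G$ are positive for $r>0$. Define
\begin{equation}
j=\frac{\dot G}{G},\qquad D=\frac{\dot S}{S}-j=-\frac{d\ln C}{dr}.
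\end{equation}
We have $D>0$, because $\dot SG-S\dot G$ starts at zero and has derivative $SG$.
Eq.~(\ref{hill}) and the definition of $L$ give
\begin{equation}
\frac{dj}{dr}=W-1-j^2,\qquad \dot D=1-D^2-2jD,\qquad
L'(u)=1-L^2-\frac{2L}{u}>0 .
\end{equation}
With $C=h(u)$, we claim that
\begin{equation}
j\ge 1/u,\qquad D\le L(u).
\label{claims}
\end{equation}
We use twice the following fact. If $E(0)=0$ and $\dot E\ge-PE$ for $r>0$, with
$P\ge0$, then $E\ge0$. This holds because $E$ cannot decrease while it is
negative.

Let $p=1/j$. Then $p(0)=0$ and $\dot p=1-(W-1)p^2\le1$. The difference
$E=D-L(p)$ obeys
\begin{equation}
\dot E\ge\dot D-L'(p)=-[D+L(p)+2j]\,E,
\end{equation}
so $D\ge L(p)\ge L(p)\,\dot p$. Since $L=-(\ln h)'$, integration gives
$-\ln h(u)\ge-\ln h(p)$. Thus $u\ge p$, which is the first claim. Next,
$\dot u=D/L(u)$, so $\tilde E=L(u)-D$ obeys
\begin{equation}
\frac{d\tilde E}{dr}=-\Big[D+\frac1{L(u)}\Big]\tilde E+2D\Big(j-\frac1u\Big).
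\end{equation}
The last term is nonnegative, and the second claim follows.

Now take $x_\beta$ as the moving endpoint of both intervals
$(x_\alpha,x_\beta)$ and $(x_\beta,x_\gamma)$, and mark their quantities by $-$
and $+$. Then
\begin{equation}
G(x_\alpha,x_\gamma)=\dot G_-G_++G_-\dot G_+ .
\end{equation}
Indeed, as functions of $x_\gamma$ the two sides solve the same equation, and
they agree in value and slope at $x_\gamma=x_\beta$. The same identity holds for
$S$. Dividing one by the other,
\begin{equation}
\frac{C_{\alpha\gamma}}{C_{\alpha\beta}C_{\beta\gamma}}
=\frac{j_-+j_+}{j_-+j_++D_-+D_+}.
\end{equation}
This is less than one. By eq.~(\ref{claims}) it is at least
\begin{equation}
\frac{1/u_-+1/u_+}{\coth u_-+\coth u_+}=\frac{h(u_-+u_+)}{h(u_-)h(u_+)},
\end{equation}
which proves eq.~(\ref{main}).

For the converse, fix $C_{\alpha\beta}$ and $C_{\beta\gamma}$ and use units with
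$x_\beta=1$. Since $D>0$, $C(x,1)$ falls strictly as $x$ moves away from $1$. It
tends to zero as $x\to0$, where $K(x,x)$ diverges and $K(x,1)$ stays finite. It
also tends to zero as $x\to\infty$, where $K(x,x)\sim(\ln x)/x^2$ and
$K(x,1)=O(1/x)$. Hence $x_\alpha$ and $x_\gamma$ are uniquely determined, and
$C_{\alpha\gamma}$ is a continuous function of $M,m_s>0$.

For $m_s\to0$ and $M\to\infty$ one has $M^2K\to\ln(y/x)/(y-x)$. Then
$u=\frac12\ln(y/x)$ is additive, and $C_{\alpha\gamma}$ tends to the lower bound.
For $M=m_s\to\infty$ one has $M^4K=\ln(M^2/y)+O(1)$, uniformly for
$x\le y\le M^2$. Then $C^2$ approaches $\ln(M^2/y)/\ln(M^2/x)$, which is
multiplicative, and $C_{\alpha\gamma}$ tends to the upper bound. By continuity it
takes every value in between.

We now confront these results with the data. With a real mixing matrix $U$,
\begin{equation}
m_{\alpha\beta}=m_1\delta_{\alpha\beta}+(m_2-m_1)U_{\alpha2}U_{\beta2}
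+(m_3-m_1)U_{\alpha3}U_{\beta3}.
\label{recon}
\end{equation}
Suppose the ordering is inverted. Two of the three $U_{\alpha3}$ have the same
sign. For that pair, $m_{\alpha\beta}>0$ and $U_{\alpha2}U_{\beta2}\le\frac12$
require
\begin{equation}
\frac{m_2-m_1}{m_1-m_3}>2U_{\alpha3}U_{\beta3}>0.18,
\end{equation}
where we used the $3\sigma$ ranges of ref.~\cite{nufit}. The left side is smaller
than $\Delta m^2_{21}/|\Delta m^2_{31}|\simeq0.03$. The ordering must therefore
be normal.

For normal ordering the global fits give $\delta=(207^{+24}_{-38})^\circ$
\cite{nufit} and $(194^{+22}_{-20})^\circ$ \cite{valencia}, and the latter
disfavors $\delta=0$ at $3.2\sigma$. We therefore take $\delta=\pi$. (The case
$\delta=0$ follows by $\mu\leftrightarrow\tau$ and
$\theta_{23}\to\pi/2-\theta_{23}$.) We use the central values of the ATM-IC23
analysis of ref.~\cite{nufit},
\begin{gather}
\sin^2\theta_{12}=0.3039,\qquad \sin^2\theta_{13}=0.0224,\qquad
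\sin^2\theta_{23}=0.480,\nonumber\\
\Delta m^2_{21}=74.51\ {\rm meV}^2,\qquad \Delta m^2_{31}=2514\ {\rm meV}^2 .
\label{data}
\end{gather}
By the Perron--Frobenius theorem the $U_{\alpha3}$ have a common sign in our
basis. In the order $(e,\mu,\tau)$,
\begin{equation}
U_{\alpha2}=(-0.5451,\ 0.6588,\ -0.5185),\qquad
U_{\alpha3}=(0.1497,\ 0.6850,\ 0.7130).
\end{equation}

The upper inequality in eq.~(\ref{main}) says that $(m^{-1})_{\alpha\gamma}>0$,
that is,
\begin{equation}
-Y\,U_{\alpha2}U_{\gamma2}>U_{\alpha3}U_{\gamma3},\qquad
Y=\frac{1-m_1/m_2}{1-m_1/m_3}
=\frac{\Delta m^2_{21}}{\Delta m^2_{31}}\,\frac{m_3(m_3+m_1)}{m_2(m_2+m_1)}.
\end{equation}
As $m_1$ grows from zero, $Y$ falls monotonically from $1$. The condition then
fails for the pairs $e\tau$ and $\mu\tau$, so $\eta_\tau$ must be the doublet of
intermediate mass. For the pair $e\mu$ it reads $Y>0.2855$, or $m_1<10.52$ meV.
The lower inequality involves only elementary functions of $m_1$, through
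eq.~(\ref{recon}). They are listed in Table~\ref{tab}, and the two sides cross at
$m_1=3.25$ meV. We conclude that, in meV,
\begin{equation}
3.25<m_1<10.5,\qquad 6.1<m_{ee}<12.3,\qquad 62.7<\sum_i m_i<75.4 .
\label{window}
\end{equation}
These ranges refer to central values and are not confidence intervals. With the
second-octant value $\sin^2\theta_{23}=0.546$ \cite{valencia}, the first becomes
$2.75<m_1<9.4$ meV.

\begin{table}
\caption{The ratios $C_{\alpha\beta}$ required by eq.~(\ref{data}) for
$\delta=\pi$. Eq.~(\ref{main}) holds when the last three columns are in
increasing order.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$m_1$ (meV) & $C_{e\tau}$ & $C_{\tau\mu}$ & $h(u_{e\tau}+u_{\tau\mu})$ &
$C_{e\mu}$ & $C_{e\tau}C_{\tau\mu}$\\ \hline
0     & 0.769 & 0.782 & 0.405 & 0.204 & 0.602\\
1     & 0.669 & 0.771 & 0.321 & 0.208 & 0.516\\
2     & 0.588 & 0.758 & 0.261 & 0.208 & 0.446\\
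3     & 0.522 & 0.743 & 0.215 & 0.206 & 0.387\\
3.25  & 0.507 & 0.738 & 0.205 & 0.205 & 0.375\\
3.4   & 0.499 & 0.736 & 0.200 & 0.205 & 0.367\\
4     & 0.467 & 0.726 & 0.179 & 0.202 & 0.339\\
7     & 0.349 & 0.669 & 0.109 & 0.183 & 0.233\\
10.52 & 0.262 & 0.598 & 0.065 & 0.157 & 0.157
\end{tabular}
\end{ruledtabular}
\end{table}

It remains to show that one spectrum serves both the neutrinos and the charged
leptons. Work in units $M=1$, neglect $m_s$ so that $F(x)=(\ln x)/(1-x)$, and take
\begin{equation}
x_e=1,\qquad x_\mu=4.70\times10^{-4},\qquad x_\tau=7.87\times10^{-3}.
\end{equation}
Eq.~(\ref{kernel}) gives $K_{ee}=0.500$, $K_{\mu\mu}=2121$,
$K_{\tau\tau}=123.2$, $K_{e\mu}=6.670$, $K_{e\tau}=3.914$ and
$K_{\mu\tau}=376.1$. These reproduce the row $m_1=3.4$ meV of Table~\ref{tab}.
For $M=10^6$ GeV and $f_\alpha\kappa_\alpha=(254.1,\ 8.284,\ 34.90)$ GeV,
eq.~(\ref{mnu}) becomes
\begin{equation}
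m=\begin{pmatrix}6.20&2.69&6.66\\ 2.69&27.9&20.9\\ 6.66&20.9&28.8\end{pmatrix}
{\rm meV}.
\end{equation}
To the accuracy shown, this is the matrix (\ref{recon}) for the data
(\ref{data}), with masses $3.40$, $9.28$ and $50.3$ meV. Neglecting $m_s$ is
accurate to about $10^{-3}$ if $m_s\lesssim200$ GeV.

For the charged singlets take $\phi_\tau=\phi_\mu=\pi/4$, so that
$b_\alpha=(z_{\alpha2}-z_{\alpha1})/2$, and
\begin{equation}
z_{\tau1,2}=\tfrac14,\ 4,\qquad z_{\mu1,2}=\tfrac1{400},\ \tfrac1{25},\qquad
z_{e1}=\tfrac1{25},\qquad A=1,\qquad \lambda_1=\lambda_2=2 .
\end{equation}
Then $B_\tau=1.336$, $B_\mu=1.219$, $J_\tau=1.102$, $J_\mu=4.462$ and
$J_e=0.902$. Eq.~(\ref{charged}) gives the observed values
$y_\tau=1.02\times10^{-2}$, $y_\mu=6.1\times10^{-4}$ and $y_e=2.9\times10^{-6}$
for
\begin{equation}
f_\tau=g_\tau=1.21,\qquad f_\mu=g_\mu=1.13,\qquad f_e=g_e=1.40 .
\end{equation}
None of these exceeds the value $\sqrt2$ used in ref.~\cite{hw}. Standard model
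running below the heavy scale can be absorbed in $g_\alpha$ and $\kappa_\alpha$.

Several points deserve comment. First, the mixing is large here because the
neutrino masses do not pass down the chain that orders the charged leptons. In
ref.~\cite{hw} they do, and the $e\tau$ entry costs two more loops than the
$\tau\tau$ entry. In eq.~(\ref{mnu}) all entries come from the same diagram. Note
also that the proof of eq.~(\ref{main}) used only the convexity of $1/\rho$ in
$\xi$. This holds for $\rho=t/\prod_{i=1}^n(t+a_i)$ with any $n\ge2$ and
$a_i>0$. The bounds thus apply to every model whose loop has the form
(\ref{kernel}), however many flavor-blind propagators it contains.

Second, couplings of order one cause no flavor problem. Every amplitude that
changes charged lepton flavor contains at least two factors
$\kappa_\alpha/\sqrt{x_\alpha}$, each below $4\times10^{-4}$ in the example. It
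is further suppressed by $v^2/x_\mu\sim10^{-4}$, since the lightest doublet lies
at $22$ TeV. Power counting then puts the branching ratio of $\mu\to e\gamma$
below about $10^{-20}$. Corrections to Higgs couplings are at most of order
$v^2/x_\mu$. The scalar $s$ is stable. We have not studied its relic abundance,
and a tiny term $sH^\dagger H$ would let it decay.

Third, the model is easy to falsify. Inverted ordering, $\sin\delta\ne0$, or a
double beta decay signal well above $m_{ee}=12$ meV would each exclude it.
Cosmology is already close. The $\Lambda$CDM limits on $\sum m_i$ quoted in
ref.~\cite{desi} are near $60$ meV, in tension with eq.~(\ref{window}) and in
some cases with oscillation data alone. With evolving dark energy the limit
relaxes to $128$ meV. We stress that eqs.~(\ref{main}) and (\ref{window}) hold at
leading order. Corrections that only rescale rows and columns of $m$ cancel in
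$C_{\alpha\beta}$. We have not computed the others, which carry a loop factor
times a logarithm of mass ratios and could reach ten percent in the example.

Finally, there is the scalar potential. Completing the square in the singlet
fields shows that the $A$ term lowers $V$ by at most
$\frac{17}{8}|\eta_\tau\!\cdot H|^2$ in the example. The $\lambda_1$ term lowers
it by at most $\lambda_1(|\eta_\tau|^2|\chi_\mu|^2+|\eta_\mu|^2|\chi'_\tau|^2)$,
and similarly for $\lambda_2$. The $\kappa_\alpha$ terms lower it by at most
$s^2|H|^2\sum_\alpha\kappa_\alpha^2/x_\alpha$. All these quartic terms are
allowed in $V_0$, and none enters the mass formulas at leading order. Couplings
of about $2$ therefore suffice to make the $Z_2$-symmetric vacuum the global
minimum at tree level. The smallness of $\kappa_\alpha$ is protected by lepton
number. The scalar masses are not protected. Those of $H$, $s$ and the lighter
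new scalars must be tuned against corrections of order $M^2/16\pi^2$, and we
offer no explanation for this. The doublet and charged singlet masses of the
example span two decades, and the limit used above to approach the top of the
window (\ref{window}) needs far larger ratios.

In summary, one Majorana mass can seed the $\tau$, $\mu$ and $e$ masses at one,
two and three loops, together with a realistic neutrino mass matrix, while all
lepton Yukawa couplings in the Lagrangian stay of order one. The one-loop
neutrino matrix obeys the sharp inequality (\ref{main}) for every heavy spectrum.
It requires normal ordering and $CP$ conservation, both consistent with present
fits, and a lightest neutrino mass of roughly $3$ to $10$ meV.

\end{document}
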